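# Specification testing under long memory: all memory exponents, uniform size and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Wang and Yin proposed a kernel test of a parametric regression function when the errors have covariances of order $k^{-\alpha}$. For fixed design they treated only $\alpha>1/2$. We find the limit law of their statistic for all $\alpha\in(0,1)$, including the critical exponent and the effect of parameter estimation. We then construct a feasible test whose size converges to the nominal level uniformly across $\alpha=1/2$. We determine the minimax separation rate when the noise spectrum is unknown, and give a rate-optimal adaptive test. We also complete the limit theory for random design, assuming only finite variance.

## 1. Introduction

Let
$$Y_t=m(X_t)+e_t,\qquad e_t=\sum_{j\in\mathbb Z}\psi_j\eta_{t-j},\qquad 1\le t\le n,$$
where the $\eta_j$ are i.i.d. with mean 0 and variance 1. The basic long-memory assumption is
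$$\gamma(k)=Ee_0e_k\sim ck^{-\alpha},\qquad c>0,\quad 0<\alpha<1. \tag{1}$$
To test $H_0:m=m_{\theta_0}$ for some $\theta_0\in\mathbb R^p$, Gao, Wang and Yin [4] use
$$\widehat M_n=\sum_{i\ne j}K\Big(\frac{X_i-X_j}{h}\Big)\hat e_i\hat e_j,\qquad \hat e_t=Y_t-m_{\hat\theta}(X_t).$$

**Previous results.** The main theorems of [4] assume $E\eta^6<\infty$ and a $\sqrt n$-consistent $\hat\theta$.

- For random design, their Theorem 2.1 gives a normal limit if $n^{2-2\alpha}h\to0$ and a $\chi^2_1$ limit if $n^{2-2\alpha}h\to\infty$.
- For $X_t=t/n$, their Theorem 2.2 asserts a normal limit if $\alpha>1/2$ and all $\psi_j\ge0$. The case $\alpha\le1/2$ is posed as an open problem.

Koul, Surgailis and Mimoto [7] later studied related minimum-distance statistics in fixed design. They obtained Gaussian limits for $\alpha>1/2$, non-Gaussian limits for $\alpha<1/2$, and consistency against fixed alternatives. The same dichotomy occurs for the Bartlett variance estimator [1]. The existence of these two regimes is therefore known.

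Optimal separation rates are known in Gaussian models with a known noise law. See Ingster and Suslina [6], Spokoiny [12] for adaptation, and Laurent, Loubes and Marteau [9] for known unequal variances. Marteau and Sapatinas [10] show that weak assumptions on the noise can degrade these rates to estimation rates.

**What is new.** To my knowledge the following results are new. Theorems 2–4 are the main contribution.

1. Theorem 1 settles the open problem of [4], including $\alpha=1/2$ and sequences $\alpha_n\to1/2$. It needs four moments, imposes no sign or decay condition on $\psi\in\ell^2$, and covers least squares, whose rate is only $n^{\alpha/2}$.
2. Theorem 2 gives a feasible test with asymptotically exact size, uniformly in $\alpha$ and in the noise law.
3. Theorem 3 gives the minimax rate when the spectrum is unknown. It contains a term that is absent when the noise law is known.
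4. Theorem 4 shows that adaptation to smoothness is free for $\alpha\le1/2$ and costs exactly an iterated logarithm for $\alpha>1/2$.
5. Theorem 5 treats random design with two moments, including the missing critical bandwidth.

## 2. Results

Except in Theorem 5, we take $X_t=t/n$, $h\to0$ and $b=nh\to\infty$. Write $\langle u,v\rangle=n^{-1}u^\top v$ and $\|u\|^2=\langle u,u\rangle$. The Euclidean norm is $|\cdot|$. Functions on $[0,1]$ are identified with their values at the design points. For matrices, $\|\cdot\|$ is the operator norm and $\le$ is the positive semidefinite order. Put
$$W=W_b=\Big(\frac1bK\Big(\frac{i-j}{b}\Big)\Big)_{i,j\le n},\qquad T(b)=\langle\hat e,W\hat e\rangle,\qquad Q=Q(b)=\langle e,We\rangle,$$
$$\tau_a^2=\int_h^1(h/x)^{2a}\,dx,\qquad \sigma=b^{-\alpha}\tau_\alpha .$$
For fixed $\alpha>1/2$, $\alpha=1/2$ and $\alpha<1/2$, the order of $\sigma$ is $n^{-\alpha}h^{1/2-\alpha}$, $\sqrt{\log(1/h)/n}$ and $n^{-\alpha}$ respectively. In all cases
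$$n^{-\alpha}+b^{-\alpha}h^{1/2}\le C\sigma. \tag{2}$$

### 2.1 Limit laws

**(K)** $K$ is even and a.e. continuous, and $\int K=1$. Also $|K(x)|\le\bar K(|x|)$ for a bounded, nonincreasing, integrable $\bar K$.

Setting $K(0)=0$ preserves (K) and gives $\widehat M_n=nb\,T(b)$.

**(E)** The noise law and $\alpha$ may depend on $n$, with $\alpha\to\alpha_0\in(0,1)$ and $E\eta^4\le C$. There is a covariance function $\gamma^0=\gamma^0_n$ with $|\gamma^0(k)|\le C(1+|k|)^{-\alpha}$ and $k^\alpha\gamma^0(k)\to c>0$ as $\min(n,k)\to\infty$. The $n\times n$ covariance matrices $\Gamma,\Gamma^0$ of $\gamma,\gamma^0$ satisfy
$$\pm(\Gamma-\Gamma^0)\le\epsilon\Gamma^0+C_\epsilon I\quad\text{for every }\epsilon>0.$$

A fixed process satisfying (1) and $E\eta^4<\infty$ satisfies (E) with $\gamma^0=\gamma$.

**(R)** We have $\hat e=e-\delta^\top z+\mathfrak r$, with $|\delta|=O_P(n^{-\alpha/2})$ and $\|\mathfrak r\|=O_P(n^{-\alpha})$. Here $z:[0,1]\to\mathbb R^p$ is continuous, and may be replaced by deterministic $z_n\to z$ uniformly. If $\alpha_0<1/2$, we also require $\delta=\langle\zeta,e\rangle+o_P(n^{-\alpha/2})$ for a continuous $\zeta$.

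Put $G=\int_0^1zz^\top$. If $m_\theta$ has two bounded continuous $\theta$-derivatives, Taylor's formula gives the expansion in (R), with $z=\partial_\theta m_{\theta_0}$ and $\delta=\hat\theta-\theta_0$. The estimators in [4] have $\zeta=0$. For consistent least squares with $G$ invertible, the normal equations give $\zeta=G^{-1}z$.

For $\alpha_0<1/2$, let $(\lambda_j,\varphi_j)$ be the eigenpairs of the positive definite Hilbert–Schmidt operator on $L^2[0,1]$ with kernel $|x-y|^{-\alpha_0}$. With i.i.d. standard normal $Z_j$, set
$$\mathcal R=\sum_j\lambda_j(Z_j^2-1),\qquad \xi(u)=\sum_j\sqrt{\lambda_j}\,Z_j\int_0^1u\varphi_j .$$
Thus $\mathcal R$ has a Rosenblatt distribution.

**Theorem 1.** *Under (K), (E) and (R), with $K_{\alpha_0}=K*|\cdot|^{-\alpha_0}$,*
$$\frac{T(b)-EQ}{c\,\sigma}\Rightarrow\begin{cases}N\big(0,\;2(2\alpha_0-1)\int K_{\alpha_0}^2\big),&\alpha_0>1/2,\\ N(0,4),&\alpha_0=1/2,\\ \sqrt{1-2\alpha_0}\,\big\{\mathcal R+\xi(\zeta)^\top G\xi(\zeta)-2\xi(\zeta)^\top\xi(z)\big\},&\alpha_0<1/2.\end{cases}$$

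The first variance agrees with [4] if the $z$-integral in their constant $A_\alpha$ is taken over $(x,\infty)$, as it is in their proof.

*Remark.* Feasible centring needs more than (1), so Theorem 2.2 of [4] requires an additional hypothesis. Take Gaussian innovations and $\psi_j=(j^{-7/8}+j^{-15/16})1_{j\ge1}$. Comparison with integrals gives
$$\gamma(k)=ck^{-3/4}+c'k^{-13/16}+O(k^{-7/8}),\qquad c'>0.$$
Use the Gaussian kernel, $h=n^{-1/2}$, and the true $\theta_0,c,\alpha$. The centring in [4] replaces $\gamma(k)$ by $ck^{-3/4}$ for $k>b^{1/3}$, which leaves a bias of order $nb^{3/16}$. The shorter lags contribute $O_P(n^{1/2}b^{1/3})$, and the normalisation is of order $n^{1/2}b^{3/4}$. The statistic therefore diverges. We impose a second-order spectral condition below.

### 2.2 A feasible test

In Theorems 2–4, $m_\theta=\theta^\top z$ with linearly independent $z_1,\dots,z_p\in C^\infty[0,1]$. We use $\hat e=(I-P)Y$, where $P$ is the orthogonal projection onto their span. The kernel is an even Schwartz probability density, for example the Gaussian one.

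Fix a level $r\in(0,1)$, a compact interval $\mathcal A\subset(0,1)$, and constants $\beta\in(0,2]$ and $L\ge3$. Spectral densities are normalised by $\gamma(k)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik\lambda}f(\lambda)\,d\lambda$. Let $f_a(\lambda)=|2\sin(\lambda/2)|^{a-1}$.

For $\alpha\in\mathcal A$, let $\mathcal N_\alpha$ be the class of linear processes with $E\eta^4\le L$ and
$$\Big|\frac{f(\lambda)}{g f_\alpha(\lambda)}-1\Big|\le L|\lambda|^\beta\quad(0<|\lambda|\le\pi),\qquad\text{for some }g\in[1/L,L].$$
This replaces (1). Long-memory FARIMA processes and fractional Gaussian noise are covered with $\beta=2$ and suitable $L$.

Put $T_j=T(2^jb)$ for $j=0,1,2$, and $D_1=T_0-T_1$, $D_2=T_1-T_2$. Let $\hat\alpha$ minimise $|2^{-a}D_1-D_2|$ over $a\in\mathcal A$. Define
$$S(q)=\frac{q^2T_0-2qT_1+T_2}{(1-q)^2},\qquad S=S(2^{-\hat\alpha}).$$
This is a clipped form of Aitken's extrapolation. It removes the unknown power-law mean of $T$.

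Let $t_n(a)$ be the $(1-r)$-quantile of $S/|D_1|$ when $Y$ is centred Gaussian with spectral density $f_a$. It can be computed by simulation. The test is
$$\phi_{b,\Lambda}=1\big\{S>(t_n(\hat\alpha)+\Lambda b^{-\beta})|D_1|\big\}.$$

**Theorem 2.** *If $h\to0$ and $b^{2\beta+1}/n\to\infty$, then*
$$\sup_{\alpha\in\mathcal A}\ \sup_{\mathcal N_\alpha}\ \big|P_{H_0}(\phi_{b,0}=1)-r\big|\to0.$$

For $\beta=2$ this allows every bandwidth with $n^{-4/5}\ll h\ll1$.

### 2.3 Optimal rates

Fix $R>0$. For $s>0$, let $\mathcal B^s$ consist of the vectors $m$ with $\|m\|\le R$ and the following property. For each $1\le J\le n$, $m$ is within $RJ^{-s}$ of a vector that is a polynomial of degree at most $s$ on each block $\{t:(i-1)/J<t/n\le i/J\}$. This Besov-type class contains a Hölder ball of order $s$. Put
$$H_1(s,\rho)=\{m\in\mathcal B^s:\|(I-P)m\|\ge\rho\}.$$
A sequence of tests *attains* $\rho_n$ if
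$$\lim_{M\to\infty}\liminf_n\ \inf_{\mathcal N_\alpha}\ \inf_{m\in H_1(s,M\rho_n)}P(\text{reject})=1.$$
Define $\rho_n=\max(\rho_{1n},\rho_{2n})$, where
$$\rho_{1n}^2=n^{-\frac{2s(\alpha+\beta)}{2s+\alpha+\beta}},\qquad \rho_{2n}^2=\begin{cases}n^{-4s\alpha/(4s+2\alpha-1)},&\alpha>1/2,\\ \sqrt{(\log n)/n},&\alpha=1/2,\\ n^{-\alpha},&\alpha<1/2.\end{cases}$$

**Theorem 3.** *Let $\alpha\in\mathcal A$ and $s>0$.*

*(a) With $h=\rho_n^{1/s}$ and a sufficiently large constant $\Lambda$, the test $\phi_{b,\Lambda}$ has size at most $r+o(1)$ uniformly over $\mathcal N_\alpha$, and attains $\rho_n$.*

*(b) For every $\epsilon>0$ there is $c_0>0$ such that, for large $n$, every test of $H_0$ against $H_1(s,c_0\rho_n)$ has maximal type I and type II errors summing to at least $1-\epsilon$. This holds even for Gaussian noise with $\alpha$ and $g=1$ known.*

The term $\rho_{1n}$ is the price of the unknown spectrum. It dominates when $s<\min(\alpha,\frac12)(\alpha+\beta)/(2\beta)$. Otherwise, for $\alpha<1/2$, the whole class $\mathcal B^s$ can be tested at the parametric rate $n^{-\alpha/2}$.

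For adaptation, put $\ell=\log\log n$, $b_0=n^{1/(2\beta+1)}\log n$, and
$$\mathcal G=\{2^kb_0:k\ge0,\ 2^kb_0\le ne^{-\sqrt{\log n}}\},\qquad \tilde\tau_a=\tau_a\sqrt\ell+h^a\ell .$$
Let $\phi^*$ reject if $\phi_{b_0,0}$ rejects, or if $S>\Lambda\tilde\tau_{\hat\alpha}|D_1|$ for some $b\in\mathcal G$, with all quantities computed at that $b$. Adding a component of vanishing size follows the power-enhancement idea of [3]. The test uses neither $\alpha$ nor $s$.

Set $\tilde\rho_n(s)=\rho_{2n}$ for $\alpha\le1/2$, and
$$\tilde\rho_n(s)^2=\big(n^{-\alpha}\sqrt{\log\log n}\big)^{4s/(4s+2\alpha-1)}\quad\text{for }\alpha>1/2.$$

**Theorem 4.** *Let $(1+\beta)/(4\beta)\le s_-<s_+<\infty$.*

*(a) For a sufficiently large constant $\Lambda$, independent of $\alpha$ and $s_\pm$, the size of $\phi^*$ tends to $r$ uniformly, as in Theorem 2. For each $\alpha\in\mathcal A$, it attains $\tilde\rho_n(s)$ uniformly in $s\in[s_-,s_+]$.*

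*(b) The conclusion of Theorem 3(b) holds for the alternative $\bigcup_{s\in[s_-,s_+]}H_1(s,c_0\tilde\rho_n(s))$.*

For $\beta=2$ the restriction is $s\ge3/8$. Theorems 3 and 4 concern rates, not sharp constants, and treat $\beta$ and $L$ as given.

### 2.4 Random design

Let the $X_t$ be i.i.d. with bounded density $f_X$, independent of $e$. Let $K$ be a bounded even probability density. Assume that $m_\theta$ is $C^2$ in $\theta$ on a neighbourhood of $\theta_0$, and that $z=\partial_\theta m_{\theta_0}$ and $\sup_\theta|\partial^2_\theta m_\theta|$ belong to $L^2(f_X)$. Write $\bar e=n^{-1}\sum e_t$ and
$$v_1^2=2n^2h\,\gamma(0)^2\int K^2\int f_X^2,\qquad v_2=\frac{2c\,n^{2-\alpha}h}{(1-\alpha)(2-\alpha)}.$$

**Theorem 5.** *Assume $H_0$, (1), $h\to0$ and $n^2h\to\infty$, with no moment condition beyond $E\eta^2=1$. If $\hat\theta-\theta_0=a\bar e+o_P(n^{-\alpha/2})$ for some $a\in\mathbb R^p$, then*
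$$\widehat M_n=v_1Z_n+v_2(Z_n')^2\int(1-a^\top z)^2f_X^2+o_P(v_1+v_2),\qquad (Z_n,Z_n')\Rightarrow N(0,I_2).$$
*For least squares in a linear model with an intercept and $Ezz^\top$ invertible, $\widehat M_n/v_1\Rightarrow N(0,1)$ for all such $\alpha$ and $h$.*

The case $a=0$ contains both limits of [4]. It also gives the convolution limit when $n^{2-2\alpha}h$ tends to a positive constant. The disappearance of the $\chi^2$ term when an intercept is fitted parallels a known phenomenon in estimation [8].

## 3. Proof of Theorem 1

Write $w_l=b^{-1}K(l/b)$. Condition (K) gives
$$\sum_l|w_l|\le C,\quad \sum_lw_l\to1,\quad |w_l|\le\frac{C}{b+|l|},\quad \sum_{|l|>Mb}|w_l|\le2\int_{M-1}^\infty\bar K .$$
Row sums and (E) give $\|W\|\le C$ and $\|\Gamma^0\|+\|\Gamma\|\le Cn^{1-\alpha}$. Hence, for deterministic $u$,
$$E\langle u,e\rangle^2\le Cn^{-\alpha}\|u\|^2. \tag{3}$$

**Lemma 1.** *Let $H=W\Gamma^0$. Then $|H_{ij}|\le C(b+|i-j|)^{-\alpha}$. Suppose further that $\min(i,n-i)/b\to\infty$.*

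- *If $(i-j)/b\to x\in\mathbb R$, then $b^\alpha H_{ij}\to cK_{\alpha_0}(x)$.*
- *If $|i-j|/b\to\infty$, then $|i-j|^\alpha H_{ij}\to c$.*

*Proof.* Put $k=i-j$ and $N=b+|k|$, so that $H_{ij}=\sum_{l=i-n}^{i-1}w_l\gamma^0(k-l)$. Terms with $|k-l|\ge N/4$ contribute $O(N^{-\alpha})$. For the others $|w_l|\le C/N$, so they contribute $O(N^{-1}N^{1-\alpha})$. This proves the bound.

For the first limit, the terms with $|k-l|\le\epsilon b$ contribute $O(\epsilon^{1-\alpha})$ to $b^\alpha H_{ij}$. For $M>|x|+1$, those with $|l|>Mb$ contribute $O(\int_{M-1}^\infty\bar K)$. The rest is a convergent Riemann sum. Let $\epsilon\to0$ and $M\to\infty$.

For the second limit, multiply by $|k|^\alpha$. Terms with $|l|\le Mb$ give $c\int_{-M}^MK+o(1)$. Other terms with $|k-l|\ge|k|/2$ give $O(\int_{M-1}^\infty\bar K)$. The remaining terms give at most $C(|k|/b)\bar K(|k|/2b)$, which tends to 0. ∎

Define $[A,B]=\operatorname{tr}(WAWB)/(n\sigma)^2$. This form is nonnegative and monotone on positive semidefinite matrices. Lemma 1 gives $\operatorname{tr}H^2\le C(n\sigma)^2$ and $\operatorname{tr}(HW)\le Cnb^{-\alpha}$. Also $\operatorname{tr}W^2\le Cn/b$. By (E) and (2), for $\Sigma\in\{\Gamma,\Gamma^0\}$,
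$$[\Sigma,\Sigma]\le C,\qquad[\Sigma,I]+[I,I]\le Cb^{\alpha-1},\qquad E\|We\|^2\le Cb^{-\alpha}. \tag{4}$$

For $\vartheta\in\mathbb R$ and a continuous function $u$, put
$$F=\vartheta(Q-EQ)/\sigma+n^{\alpha/2}\langle u,e\rangle .$$
Let $F^G$ be the same variable with Gaussian innovations. The next lemma uses Lindeberg's method for polynomials with small influences, as in [11].

**Lemma 2.** *If $\chi$ and its first three derivatives are bounded, then $|E\chi(F)-E\chi(F^G)|\le Cb^{(\alpha-1)/2}$. The constant depends on $\chi$ only through these bounds.*

*Proof.* Let $p_k=(\psi_{t-k})_{1\le t\le n}$. Then $|p_k|^2\le\gamma(0)\le C$ and $\sum_kp_kp_k^\top=\Gamma$. We have
$$F=\sum_{k,l}a_{kl}(\eta_k\eta_l-1_{k=l})+\sum_kd_k\eta_k,\qquad a_{kl}=\frac{\vartheta\,p_k^\top Wp_l}{n\sigma},\quad d_k=n^{\alpha/2-1}u^\top p_k .$$
By Cauchy–Schwarz and (4),
$$\sum_ka_{kk}^2\le C(n\sigma)^{-2}\sum_k|Wp_k|^2=C[\Gamma,I]\le Cb^{\alpha-1}.$$
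So deleting the diagonal terms changes $F$ and $F^G$ by $O(b^{(\alpha-1)/2})$ in $L^2$.

Let $I_k=d_k^2+\sum_la_{kl}^2$. By (3) and (4), $\sum_kI_k\le C$. By (2),
$$I_k\le Cn^{\alpha-1}+C\|W\Gamma W\|/(n\sigma)^2\le Cn^{\alpha-1}.$$
After the deletion, $F=U_k+\eta_kV_k$, where $(U_k,V_k)$ is independent of $\eta_k$ and $V_k=d_k+2\sum_{l\ne k}a_{kl}\eta_l$. We have $EV_k^4\le CI_k^2$, also when some innovations have been made Gaussian.

Replace the innovations by Gaussian ones, one at a time. Taylor's formula bounds the total error by $C\sum_kI_k^{3/2}\le Cn^{(\alpha-1)/2}$. The infinite sums are handled by truncation in $L^2$. ∎

**Reduction to $\Gamma^0$.** By Lemma 2 we may take $e$ Gaussian when studying $F$. Let $\Gamma'=(1+\epsilon)\Gamma^0+C_\epsilon I$. For $\Sigma\in\{\Gamma,\Gamma^0\}$, the matrix $B=\Gamma'-\Sigma$ satisfies $0\le B\le2\epsilon\Gamma^0+2C_\epsilon I$.

Adding an independent $N(0,B)$ vector to an $N(0,\Sigma)$ vector gives an $N(0,\Gamma')$ vector. The resulting change in the centred variable $F$ has variance at most
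$$\vartheta^2(4[\Sigma,B]+2[B,B])+Cn^{\alpha-1}\|B\|\le C\epsilon+o(1).$$
It therefore suffices to find the limit of $F$ for $e\sim N(0,\Gamma^0)$. In that case
$$\frac{Q-EQ}{\sigma}\overset d=\sum_i\kappa_i(Z_i^2-1),\qquad \sum_i\kappa_i^2=\frac{\sum_{i,j}H_{ij}H_{ji}}{(n\sigma)^2},\qquad\max_i|\kappa_i|\le\frac{Cn^{-\alpha}}\sigma. \tag{5}$$
If $\alpha_0\ge1/2$, then $n^{2\alpha}\sigma^2=\int_h^1x^{-2\alpha}dx\to\infty$. So $\max|\kappa_i|\to0$, and by Lyapunov's theorem it remains only to find $\lim\sum\kappa_i^2$.

**The case $\alpha_0>1/2$.** Apply Lemma 1 and dominated convergence in the variables $i/n$ and $(i-j)/b$. This gives
$$n^{-1}b^{2\alpha-1}\sum_{i,j}H_{ij}H_{ji}\to c^2\int K_{\alpha_0}^2.$$
Since $(n\sigma)^2\sim nb^{1-2\alpha}/(2\alpha_0-1)$, we obtain the stated variance. It is positive because $|x|^{\alpha_0}K_{\alpha_0}(x)\to1$ at infinity.

**The case $\alpha_0=1/2$.** The integrals of $x^{-2\alpha}$ over consecutive dyadic intervals have ratio $2^{1-2\alpha}\to1$. So for fixed $M$, the integrals over $[h,Mh]$ and $[1/M,2]$ are $o(\int_h^1x^{-2\alpha}dx)$.

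It follows that the weights $(b+|i-j|)^{-2\alpha}/(n\sigma)^2$ have total mass tending to 2, and that pairs with $|i-j|\le Mb$ have mass $o(1)$. Pairs with $i$ or $j$ within $Mb$ of an endpoint have mass $O(Mh)$. On all other pairs, Lemma 1 shows that $(b+|i-j|)^{2\alpha}H_{ij}H_{ji}$ is uniformly close to $c^2$ when $M$ and $n$ are large. Hence $\sum\kappa_i^2\to2c^2$, and the variance tends to $4c^2$.

**The case $\alpha_0<1/2$.** The step kernels $n^\alpha H_{\lceil nx\rceil\lceil ny\rceil}$ and $n^\alpha\Gamma^0_{\lceil nx\rceil\lceil ny\rceil}$ are bounded by $C|x-y|^{-\alpha}$. Both converge a.e., and hence in $L^2([0,1]^2)$, to $c|x-y|^{-\alpha_0}$.

Put $\tilde H=n^{\alpha-1}H$. For $k\ge2$, the $k$th cumulant of $\vartheta n^\alpha(Q-EQ)+n^{\alpha/2}\langle u,e\rangle$ is
$$2^{k-1}(k-1)!\,\vartheta^k\operatorname{tr}\tilde H^k+2^{k-3}k!\,\vartheta^{k-2}\langle u,n^{\alpha-1}\Gamma^0\tilde H^{k-2}u\rangle .$$
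By Hilbert–Schmidt convergence, it tends to the $k$th cumulant of $\vartheta c\mathcal R+\sqrt c\,\xi(u)$. That variable has a moment generating function near 0, so convergence in law follows. The Cramér–Wold device gives joint convergence of the quadratic form and finitely many linear forms. Finally, $n^\alpha\sigma\to(1-2\alpha_0)^{-1/2}$.

**Residuals.** Return to the original noise. By (4), $|\langle We,\mathfrak r\rangle|\le\|We\|\|\mathfrak r\|=o_P(n^{-\alpha})$. Also $\|Wz_j-z_j\|\to0$ for each component of $z$. Expanding $T(b)$ and using (3), we obtain
$$T(b)=Q+\delta^\top G\delta-2\delta^\top\langle z,e\rangle+o_P(n^{-\alpha}).$$
The correction to $Q$ is $O_P(n^{-\alpha})$, which is $o_P(\sigma)$ if $\alpha_0\ge1/2$. If $\alpha_0<1/2$, use the expansion of $\delta$ and the joint convergence. ∎

## 4. Proof of Theorem 2

Let $c(a)>0$ be the constant for which $c(a)|x|^{-a}$ has Fourier transform $|\omega|^{a-1}$. The covariances of $f_a$ are explicit ratios of gamma functions [5]. By Stirling's formula they are asymptotic to $c(a)k^{-a}$, uniformly in $a\in\mathcal A$.

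In $\mathcal N_\alpha$ we have $|f-gf_\alpha|\le\epsilon gf_\alpha+C_\epsilon$. So (E) holds along any sequence of noise laws with $\alpha\to\alpha_0$ and $g\to g_0$, with $c=g_0c(\alpha_0)$. By compactness, it suffices to prove uniform statements along such sequences.

Put $q=2^{-\alpha}$ and
$$\mu=b^{-\alpha}g\,c(\alpha)\int K(x)|x|^{-\alpha}dx\asymp b^{-\alpha}.$$

**Lemma 3.** *Uniformly over the noise laws, $EQ(2^jb)=\mu q^j+O\big(b^{-\alpha}(b^{-\beta}+h)\big)$ for $j=0,1,2$.*

*Proof.* It suffices to take $j=0$. With $\tilde K(x)=\min(|x|,1/h)K(x)$,
$$EQ=b^{-1}\sum_{k\in\mathbb Z}(K-h\tilde K)(k/b)\gamma(k).$$
Extend $f$ periodically. For $J\in\{K,\tilde K\}$, Poisson summation gives
$$b^{-1}\sum_kJ(k/b)\gamma(k)=\frac1{2\pi}\int_{\mathbb R}\widehat J(b\lambda)f(\lambda)\,d\lambda .$$
On $[-\pi,\pi]$ we have $f=g|\lambda|^{\alpha-1}(1+O(|\lambda|^\beta))$, and $\widehat K$ decreases rapidly. So for $J=K$ the expression equals $\mu+O(b^{-\alpha-\beta})$.

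The $L^1$ norm of $\tilde K$ and the total variation of $\tilde K'$ are bounded uniformly in $h$. Its Fourier transform is therefore $O((1+\omega^2)^{-1})$. So for $J=\tilde K$ the expression is $O(b^{-\alpha})$. ∎

The next lemma is deterministic. We use it under both hypotheses.

**Lemma 4.** *For any number $d$, put $\mathcal E=\max_{j\le2}|T_j-\mu q^j-d|$. Then*
$$|D_1-(1-q)\mu|\le2\mathcal E,\qquad|D_1|\,|\hat\alpha-\alpha|\le C\mathcal E,$$
$$|S-S(q)|\le C\mathcal E|\hat\alpha-\alpha|,\qquad|S-d|\le C\mathcal E .$$

*Proof.* The first bound is immediate, as is $|qD_1-D_2|\le4\mathcal E$.

If $D_1\neq0$, then $\hat q=2^{-\hat\alpha}$ lies between $q$ and $D_2/D_1$. Hence $|D_1||\hat q-q|\le4\mathcal E$, and $|yD_1-D_2|\le4\mathcal E$ for $y$ between $q$ and $\hat q$. Both statements also hold when $D_1=0$. The second and third bounds follow, since
$$S'(y)=2(yD_1-D_2)/(1-y)^3.$$
The coefficients of $S(q)$ sum to 1 and annihilate $(1,q,q^2)$. So $|S(q)-d|\le C\mathcal E$, which gives the last bound. ∎

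Assume $H_0$, and for now only $h\to0$ and $b\to\infty$. Take $d=0$. Theorem 1 and Lemma 3 give $\mathcal E=O_P(b^{-\alpha}(\tau_\alpha+b^{-\beta}))$. By Lemma 4,
$$\frac{D_1}{(1-q)\mu}\to_P1,\qquad\hat\alpha-\alpha=O_P(\tau_\alpha+b^{-\beta}),\qquad \frac{S-S(q)}{|D_1|}=o_P(\tau_\alpha+b^{-\beta}).$$

Let $q_0=2^{-\alpha_0}$. By Lemma 3, replacing each $T_j$ by $T_j-EQ(2^jb)$ changes $S(q)$ by $O(b^{-\alpha}(b^{-\beta}+h))$. Then replacing $q$ by $q_0$ costs $o_P(\sigma)$. What remains is the centred statistic of Theorem 1 for the kernel
$$\frac{q_0^2K(x)-q_0K(x/2)+K(x/4)/4}{(1-q_0)^2},$$
which satisfies (K). Since $h=o(\tau_\alpha)$, there is a constant $\Lambda_0$, common to all noise laws, such that
$$S/|D_1|=\tau_\alpha U_n+B_n,\qquad U_n\Rightarrow U,\qquad P(|B_n|\le\Lambda_0b^{-\beta})\to1. \tag{6}$$

The scale $g_0$ cancels, so the law of $U$ depends on the noise only through $\alpha_0$. If $\alpha_0\ge1/2$, it is a nondegenerate normal law. Otherwise it is the law of a constant plus $\sum\kappa_j(Z_j^2-1)$. The $\kappa_j$ are not all zero, because the operator defining $\mathcal R$ has infinite rank and estimation perturbs it by finite rank. In either case $U$ has a continuous distribution whose support is an interval. It therefore has a unique $(1-r)$-quantile $t_*$.

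Apply (6) to Gaussian noise with spectral density $f_{a_n}$, for any sequence $a_n\to\alpha_0$ in $\mathcal A$. This gives
$$|t_n(a_n)-t_*\tau_{a_n}|\le o(\tau_{a_n})+\Lambda_0b^{-\beta}. \tag{7}$$
By compactness, for large $n$,
$$|t_n(a)|\le C(\tau_a+b^{-\beta})\quad\text{for all }a\in\mathcal A. \tag{8}$$
Differentiating the definition of $\tau_a$ gives
$$\sup_{a\in\mathcal A}|\partial_a\tau_a|\le\log(1/h)\sup_{a\in\mathcal A}\tau_a\to0. \tag{9}$$
Hence $\tau_{\hat\alpha}-\tau_\alpha=o_P(\tau_\alpha+b^{-\beta})$. Since (7) holds along every deterministic sequence and $\hat\alpha\to_P\alpha_0$,
$$|t_n(\hat\alpha)-t_*\tau_\alpha|\le o_P(\tau_\alpha)+(\Lambda_0+o_P(1))b^{-\beta}. \tag{10}$$

Under the hypothesis of Theorem 2, $b^{-\beta}=o(h^{1/2})=o(\tau_\alpha)$. By (6) and (10), the rejection probability tends to $P(U>t_*)=r$. ∎

For an arbitrary bandwidth, (6) and (10) show that $\phi_{b,\Lambda}$ has size at most $r+o(1)$ when $\Lambda\ge2\Lambda_0+1$. This is the size claim in Theorem 3(a).

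## 5. Upper bounds

### Power in Theorem 3(a)

Let $m\in\mathcal B^s$ and $\Delta=(I-P)m$. We have $Pm=\theta^\top z$ with $|\theta|\le C$. So $\Delta$ has the approximation property defining $\mathcal B^s$, with a larger constant. We claim that for each $\epsilon>0$ and large $n$,
$$\|(W-I)\Delta\|\le\epsilon\|\Delta\|+C_\epsilon h^s. \tag{11}$$

Take $J=\lfloor1/(Mh)\rfloor$ and a piecewise polynomial $v$ with $\|\Delta-v\|\le C(Mh)^s$. The blocks have length $N\asymp Mb$. Equivalence of norms on polynomials of bounded degree gives, on each block,
$$\max|v_t|^2+N^2\max|v_{t+1}-v_t|^2\le CN^{-1}\sum v_t^2 .$$
Extend $v$ by zero. Treating separately the pairs $(t,t+k)$ inside a block and those crossing a boundary gives
$$\|v_{\cdot+k}-v\|^2\le C\min(1,|k|/N)\|v\|^2.$$
Summing the square roots against $|w_k|$ gives $\|(W-I)v\|\le(CM^{-1/2}+o(1))\|v\|$. Choosing $M$ large proves (11). The same argument applies at bandwidths $2b$ and $4b$.

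Now $\hat e=\Delta+(I-P)e$. Each $T_j$ is its value under $H_0$ plus
$$\langle\Delta,W_{2^jb}\Delta\rangle+2\langle(I-P)W_{2^jb}\Delta,e\rangle.$$
By (3), the last term is $O_P(n^{-\alpha/2}\|\Delta\|)$. Take $d=\|\Delta\|^2$ in Lemma 4. Then (11), (2), Theorem 1 and Lemma 3 give, for every fixed $\epsilon>0$,
$$\mathcal E\le\epsilon\|\Delta\|^2+O_P(\varrho^2),\qquad\varrho^2=h^{2s}+\sigma+b^{-\alpha-\beta}. \tag{12}$$
The $O_P$ term is uniform in $m$ and in the noise law.

By (8), (9) and Lemma 4, the threshold of the test is at most
$$C|D_1|\big(\tau_\alpha+b^{-\beta}+|\hat\alpha-\alpha|\big)\le C(\varrho^2+\mathcal E),$$
while $S\ge\|\Delta\|^2-C\mathcal E$. Choosing $\epsilon$ small in (12) shows that $\phi_{b,\Lambda}$ attains $\varrho$, for any fixed $\Lambda\ge0$.

For $h=\rho_n^{1/s}$ we have $b^{-\alpha-\beta}\le\rho_{1n}^2$ and $\sigma\le C\rho_{2n}^2$. Hence $\varrho\le C\rho_n$. ∎

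### Proof of Theorem 4(a)

**Size.** By Theorem 2, it suffices to show that the additional tests reject with vanishing probability under $H_0$.

For Gaussian noise with covariance $\Gamma$, a representation of the form (5) holds with $\sum\kappa_i^2\le C$ and $\max|\kappa_i|\le Cn^{-\alpha}/\sigma$. Bernstein's inequality for weighted chi-squares gives
$$P\big(|Q-EQ|>C(\sigma\sqrt\ell+n^{-\alpha}\ell)\big)\le2e^{-2\ell}.$$
Apply Lemma 2 to an indicator smoothed over intervals of length 1. For general noise this yields, with a larger $C$,
$$P\big(|Q-EQ|>Cb^{-\alpha}\tilde\tau_\alpha\big)\le2(\log n)^{-2}+Cb^{(\alpha-1)/2}.$$
The right side sums to $o(1)$ over $\mathcal G\cup2\mathcal G\cup4\mathcal G$.

Each component of $z$, extended by zero, satisfies $\|z_{\cdot+k}-z\|^2\le C|k|/n$. So $\|(W_b-I)z\|^2\le C(h+b^{-2})$, and these bounds sum to $o(1)$ over the same bandwidths. By (3), $\max_b|\langle W_bz,e\rangle|=O_P(n^{-\alpha/2})$. Therefore $\max_b|T(b)-Q(b)|=O_P(n^{-\alpha})$.

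On $\mathcal G$ we have $b^{-\beta}+h\le C\tau_\alpha$. With Lemma 3 we conclude that, with probability tending to 1 uniformly,
$$\mathcal E\le Cb^{-\alpha}\tilde\tau_\alpha\quad\text{for all }b\in\mathcal G,$$
where $d=0$. Since $h\le e^{-\sqrt{\log n}}$, (9) also holds for $\tilde\tau$, uniformly on $\mathcal G$. On this event Lemma 4 gives $D_1\asymp b^{-\alpha}$, $\tilde\tau_{\hat\alpha}\sim\tilde\tau_\alpha$ and $S\le C'|D_1|\tilde\tau_{\hat\alpha}$. Take $\Lambda>C'$.

**Power.** Suppose $\alpha\le1/2$. At $b=b_0$ we have $h^{2s}=o(n^{-1/2})$, because $4s\beta/(2\beta+1)>1/2$. Also $b^{-\alpha-\beta}=o(\sigma)$. So $\varrho\asymp\rho_{2n}$, and $\phi_{b_0,0}$ attains this rate by the preceding proof.

Suppose $\alpha>1/2$. Since $4s\beta>\alpha+\beta$, the grid contains a bandwidth with $h\asymp\tilde\rho_n^{1/s}$. At that bandwidth, $\varrho^2+b^{-\alpha}\tilde\tau_\alpha\le C\tilde\rho_n^2$. Lemma 4 and the analogue of (9) bound the threshold by $C(\tilde\rho_n^2+\mathcal E)$. Apply (12) as before. All constants are uniform in $s\in[s_-,s_+]$. ∎

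## 6. Lower bounds

We use the mixture method [6]. Take Gaussian noise with spectral density $f=f_\alpha$, draw $m$ independently from a prior, and let $\bar P$ be the law of $Y$. For any null law $P_0$, the maximal errors of any test sum to at least
$$1-\mathrm{TV}(\bar P,P_0)-P(m\notin H_1). \tag{13}$$
Write $\Gamma[\varphi]$ for the covariance matrix with spectral density $\varphi$, and $\Gamma=\Gamma[f]$.

**Lemma 5.** *Let $\varphi\ge0$ be even and supported in $[-1/b,1/b]$, and put $\nu=\frac1{2\pi}\int\varphi$. Suppose $\sup\varphi=o(n\nu)$ and $\nu\le\epsilon h^{2s}$. If $m\sim N(0,\Gamma[\varphi])$, then*
$$P\big(m\notin H_1(s,\sqrt{\nu/2})\big)\le C\epsilon+o(1).$$

*Proof.* We have $\|\Gamma[\varphi]\|\le\sup\varphi$. So $\|m\|^2$ has mean $\nu$ and variance at most $2\nu\sup\varphi/n=o(\nu^2)$. Also $E\|Pm\|^2\le p\sup\varphi/n=o(\nu)$. Thus $\|(I-P)m\|^2/\nu\to_P1$.

Write $m_t=\tilde m(t/n)$, where $\tilde m$ is a smooth stationary Gaussian process with frequencies in $[-1/h,1/h]$. Let $k=\lfloor s\rfloor+1$. The variable
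$$V=\|m\|^2+h^{2k}\int_0^1|\tilde m^{(k)}|^2$$
has mean at most $2\nu$. Approximate $m$ either by zero or by Taylor polynomials on $J$ blocks. For all $J\le n$ simultaneously, the smaller squared error is at most
$$CV\min\{1,(Jh)^{-2k}\}\le CV(Jh)^{-2s}.$$
Markov's inequality for $V$ completes the proof. ∎

**Lemma 6.** *We have $\Gamma^{-1}\le\Gamma[1/f]$. Let $\varphi\ge0$ be even and bounded, and vanish on $|\lambda|<1/n$. Then $A=\Gamma^{-1/2}\Gamma[\varphi]\Gamma^{-1/2}$ satisfies*
$$\|A\|\le\sup\frac\varphi f,\qquad\operatorname{tr}A\le Cn\int\frac\varphi f,\qquad\operatorname{tr}A^2\le Cn\int\frac{\varphi^2}{f^2}.$$

*Proof.* The norm bound is immediate. For any bounded $\varphi$, the matrix symbol $\begin{pmatrix}f&\varphi\\\varphi&\varphi^2/f\end{pmatrix}$ is positive semidefinite, and so is its block Toeplitz matrix. Taking a Schur complement gives
$$\Gamma[\varphi]\Gamma^{-1}\Gamma[\varphi]\le\Gamma[\varphi^2/f]. \tag{14}$$
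The choice $\varphi=1$ gives $\Gamma^{-1}\le\Gamma[1/f]$. Hence
$$\operatorname{tr}A\le\operatorname{tr}(\Gamma[1/f]\Gamma[\varphi])=\frac n{2\pi}\int\varphi\,\mathcal F_n(1/f),$$
where $\mathcal F_n$ denotes the Fejér mean. The function $1/f$ is Hölder of order $1-\alpha\in(0,1)$, so $|\mathcal F_n(1/f)-1/f|\le Cn^{\alpha-1}$. Thus $\mathcal F_n(1/f)\le C/f$ for $1/n\le|\lambda|\le\pi$, which proves the first trace bound. The second follows from (14) and the first bound applied to $\varphi^2/f$. ∎

### Proof of Theorem 3(b)

Put $h=\rho_n^{1/s}$ and let $\epsilon>0$ be small.

*Case 1: $\rho_n=\rho_{1n}$.* Take $m\sim N(0,\Gamma[\varphi])$ with
$$\varphi=\epsilon|\lambda|^\beta f\,1\{1/(2b)\le|\lambda|\le1/b\}.$$
Then $\nu\asymp\epsilon b^{-\alpha-\beta}=\epsilon\rho_n^2$ and $\sup\varphi\asymp b\nu=o(n\nu)$, so Lemma 5 applies. The Gaussian process with spectral density $f+\varphi$ belongs to $\mathcal N_\alpha$, with $g=1$. Hence $\bar P$ is itself a null law, and the total variation term in (13) is zero.

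*Case 2: $\rho_n=\rho_{2n}$ and $\alpha\ge1/2$.* Following the weighting in [9], take
$$\varphi=\frac{\epsilon}{n\sigma}f^2\,1\{1/n\le|\lambda|\le1/b\}.$$
The substitution $\lambda=1/(nx)$ gives $\int_{1/n}^{1/b}f^2\asymp n\sigma^2$. Thus $\nu\asymp\epsilon\sigma\asymp\epsilon\rho_n^2$, and $\sup\varphi/(n\nu)\asymp n^{-2\alpha}/\sigma^2\to0$. So Lemma 5 applies. With $P_0=N(0,\Gamma)$, Lemma 6 gives
$$\mathrm{KL}(\bar P,P_0)=\tfrac12\operatorname{tr}\{A-\log(I+A)\}\le\tfrac14\operatorname{tr}A^2\le C\epsilon^2 .$$

*Case 3: $\rho_n=\rho_{2n}$ and $\alpha<1/2$.* Take $m=\epsilon n^{-\alpha/2}u$, where $u$ is a fixed polynomial outside the span of $z$. Then $m\in H_1(s,c_1\epsilon\rho_n)$ for some $c_1>0$ and all large $n$. Summation by parts gives $|\sum_tu(t/n)e^{it\lambda}|\le C\min(n,1/|\lambda|)$. By Lemma 6,
$$\mathrm{KL}(\bar P,P_0)=\tfrac12m^\top\Gamma^{-1}m\le C\epsilon^2n^{-\alpha}\int_0^\pi\min(n,1/\lambda)^2\lambda^{1-\alpha}d\lambda\le C\epsilon^2.$$

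In each case, Pinsker's inequality and (13) give the lower bound $1-C\epsilon-o(1)$. ∎

### Proof of Theorem 4(b)

For $\alpha\le1/2$ the claim follows from Theorem 3(b). For $\alpha>1/2$ we mix over scales, as in [12].

Choose $N=\lfloor\sqrt{\log n}\rfloor$ equally spaced points $s_i$ spanning $[s_-,s_+]$. Set $h_i=\tilde\rho_n(s_i)^{1/s_i}$ and $b_i=nh_i$. Then $h_{i+1}/h_i\ge\exp(c_1\sqrt{\log n})$ for some $c_1>0$. Put
$$\varphi_i=\epsilon\sqrt{\ell h_i}\;f\,1\{1/(2b_i)\le|\lambda|\le1/b_i\}.$$
We have $\nu_i\asymp\epsilon h_i^{2s_i}$ and $\sup\varphi_i\asymp b_i\nu_i$, so Lemma 5 applies uniformly in $i$. Lemma 6 gives
$$\|A_i\|\le\epsilon\sqrt{\ell h_i}\to0,\qquad\operatorname{tr}A_i\le C\epsilon\sqrt{\ell/h_i}.$$

Let $\mathcal L_i$ be the likelihood ratio of $N(0,\Gamma+\Gamma[\varphi_i])$ to $P_0=N(0,\Gamma)$. The eigenvalues of $A_iA_j$ lie in $[0,1/2]$ for large $n$. A Gaussian integral then gives, for $i\le j$,
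$$E_0\mathcal L_i\mathcal L_j=\det(I-A_iA_j)^{-1/2}\le e^{\operatorname{tr}A_iA_j}\le\exp\big(C\epsilon^2\ell\sqrt{h_i/h_j}\big).$$
Consequently
$$E_0\Big(N^{-1}\sum_i\mathcal L_i\Big)^2\le1+o(1)+N^{-1}(\log n)^{C\epsilon^2}.$$
For small $\epsilon$ this tends to 1. So the equal mixture of the $N$ priors has $\mathrm{TV}(\bar P,P_0)\to0$, and (13) completes the proof. ∎

## 7. Proof of Theorem 5

Put $\tilde e_t=e_t-\bar e$, $K_{ij}=K((X_i-X_j)/h)$ and $B(u,v)=\sum_{i\ne j}K_{ij}u_iv_j$. Functions are now evaluated at the $X_t$. For $u,v\in L^2(f_X)$ we claim
$$B(u,v)=n^2h\Big(\int uvf_X^2+o_P(1)\Big),\qquad B(\tilde e,u)=O_P(n^{3/2}h+n\sqrt h). \tag{15}$$

Since $\sup_xEK((x-X)/h)\le Ch$, Cauchy–Schwarz gives $E|B(u,v)|\le Cn^2h\|u\|_{L^2}\|v\|_{L^2}$. So for the first claim we may assume $u,v$ bounded. The mean is then $n^2h(\int uvf_X^2+o(1))$, and the variance is $O(n^2h+n^3h^2)=o(n^4h^2)$.

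For the second claim, condition on $e$. The mean is zero because $\sum\tilde e_t=0$. In the Hoeffding decomposition of $K_{ij}u(X_j)$, the linear terms have second moment $O(h^2)$ and the degenerate term has second moment $O(h)$. The conditional variance is therefore at most $C(n^3h^2+n^2h)\|\tilde e\|^2$. This proves (15).

**The leading term.** Write the Hoeffding decomposition
$$K_{ij}=k_0+k_1(X_i)+k_1(X_j)+k_2(X_i,X_j).$$
Here $|k_0|+\sup|k_1|\le Ch$. Moreover,
$$|k_2|\le C,\qquad\sup_xE|k_2(x,X)|\le Ch,\qquad Ek_2^2\sim h\int K^2\int f_X^2 .$$
Let $U(y)=\sum_{i\ne j}y_iy_jk_2(X_i,X_j)$. Since $\sum\tilde e_t=0$,
$$B(\tilde e,\tilde e)=U(\tilde e)-\sum_i\tilde e_i^2\{k_0+2k_1(X_i)\}=U(\tilde e)+O_P(nh).$$

We use de Jong's theorem [2]. Let $\sum_{i<j}V_{ij}(X_i,X_j)$ be a sum of degenerate kernels of independent variables. After standardisation it is asymptotically normal, provided the sums over distinct indices of
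$$EV_{ij}^4,\qquad EV_{ij}^2V_{ik}^2,\qquad EV_{ij}V_{jk}V_{kl}V_{li}$$
are of smaller order than its squared variance.

Condition on $e$ and take $y_t=e_t1\{|e_t|\le M\}$, with $M$ large. For $U(y)$ the three sums are $O(n^2h)$, $O(n^3h^2)$ and $O(n^4h^3)$. By the ergodic theorem, the variance is almost surely asymptotic to $v_1^2(Ey_1^2/\gamma(0))^2$. So de Jong's theorem applies.

The conditional variance of $U(\tilde e)-U(y)$ is at most
$$Cn^2h\|\tilde e-y\|^2(\|\tilde e\|^2+\|y\|^2).$$
Let $n\to\infty$ and then $M\to\infty$. We obtain $Z_n:=U(\tilde e)/v_1\Rightarrow N(0,1)$, conditionally on almost every $e$.

By (1), $\operatorname{Var}\bar e\sim v_2/(n^2h)$. The variable $Z_n'=\bar e/\sqrt{\operatorname{Var}\bar e}$ is a weighted sum of the $\eta_k$, with squared weights at most $Cn^{\alpha-1}$ by Cauchy–Schwarz. It is asymptotically standard normal by Lindeberg's theorem. As it depends only on $e$, we have $(Z_n,Z_n')\Rightarrow N(0,I_2)$.

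**Residuals.** With $\delta=\hat\theta-\theta_0=O_P(n^{-\alpha/2})$,
$$\hat e=\tilde e+(\bar e-\delta^\top z)-\tfrac12\delta^\top(\partial_\theta^2m_{\theta_0})\delta+\mathfrak r .$$
On $\{|\delta|\le\epsilon\}$ we have $|\mathfrak r_t|\le|\delta|^2\omega_\epsilon(X_t)$, where $\|\omega_\epsilon\|_{L^2}\to0$ as $\epsilon\to0$ by dominated convergence.

Expand $\widehat M_n=B(\hat e,\hat e)$. Since $EB(|\tilde e|,\omega_\epsilon)\le Cn^2h\|\omega_\epsilon\|_{L^2}$, we have $B(\tilde e,\mathfrak r)=o_P(v_2)$. By (15), the other cross terms involving $\tilde e$ are $o_P(v_1+v_2)$. The terms not involving $\tilde e$ sum to
$$n^2h\,\bar e^2\int(1-a^\top z)^2f_X^2+o_P(v_2).$$
This proves the expansion.

For least squares with an intercept, $\hat e=\tilde e-\tilde\delta^\top z$, where $\tilde\delta$ is the regression coefficient of $\tilde e$ on $z$. Because $\langle z,\tilde e\rangle=\langle z-Ez,\tilde e\rangle$, we have $\tilde\delta=O_P(n^{-1/2})$. Now (15) gives
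$$\widehat M_n=U(\tilde e)+O_P(nh+\sqrt{nh})=v_1(Z_n+o_P(1)).\qquad∎$$

## References

1. K. M. Abadir, W. Distaso and L. Giraitis. Two estimators of the long-run variance: beyond short memory. *J. Econometrics* 150 (2009).
2. P. de Jong. A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* 75 (1987).
3. J. Fan, Y. Liao and J. Yao. Power enhancement in high-dimensional cross-sectional tests. *Econometrica* 83 (2015).
4. J. Gao, Q. Wang and J. Yin. Long-range dependent time series specification. *Bernoulli* 19 (2013), 1714–1749. arXiv:1312.2788.
5. J. R. M. Hosking. Fractional differencing. *Biometrika* 68 (1981).
6. Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.
7. H. L. Koul, D. Surgailis and N. Mimoto. Minimum distance lack-of-fit tests under long memory errors. *Metrika* 78 (2015).
8. R. Kulik and M. Raimondo. Wavelet regression in random design with heteroscedastic dependent errors. *Ann. Statist.* 37 (2009).
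9. B. Laurent, J.-M. Loubes and C. Marteau. Non asymptotic minimax rates of testing in signal detection with heterogeneous variances. *Electron. J. Stat.* 6 (2012). arXiv:0912.2423.
10. C. Marteau and T. Sapatinas. Minimax signal detection under weak noise assumptions. arXiv:1611.09008.
11. E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171 (2010).
12. V. G. Spokoiny. Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24 (1996).
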